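\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dhat}{\hat d}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{A short proof of skinning bounds along thick rays}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bromberg, Kent, and Minsky proved that the skinning map of an acylindrical hyperbolic $3$--manifold converges at a uniform exponential rate along thick Teichm\"uller rays. We give a short proof that needs no model manifolds and no lower bound on the injectivity radius of the $3$--manifold.
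\end{abstract}

\section{Introduction}

Let $M$ be a compact oriented hyperbolic $3$--manifold whose boundary $X_M$ is connected and totally geodesic. Every $X$ in $\Teich(\partial M)$ is the conformal boundary of a unique convex cocompact structure on the interior of $M$. The cover of this structure with fundamental group $\pi_1(\partial M)$ is quasifuchsian. It has $X$ at one end, and the Riemann surface at its other end is written $\sigma_M(X)$. This is Thurston's \emph{skinning map}
\[
\sigma_M\colon \Teich(\partial M)\to\Teich(\overline{\partial M}).
\]
Its image is bounded, and a bound in terms of the genus alone has been conjectured; see \cite{Kent,BKM}. Along thick rays such a bound is known.

\begin{theorem}[Bromberg--Kent--Minsky \cite{BKM}]\label{main}
For each closed orientable surface $S$ of genus at least $2$ and each $\epsilon>0$ there are $A,B>0$ with the following property. Suppose that $M$ is as above, with $X_M\cong S$, and that $\calG$ is a unit speed $\epsilon$--thick Teichm\"uller geodesic ray starting at $X_M$. Then
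\[
\diam\sigma_M(\calG([T,\infty)))<Ae^{-BT}\qquad\text{for all } T\ge0.
\]
In particular, the image of the whole ray has diameter at most $\mathcal D=A$.
\end{theorem}

The proof in \cite{BKM} builds a deep collar in the convex core on which the injectivity radius is bounded below. That step draws on the coarse geometry of Teichm\"uller geodesics, the geometry of the curve complex, and the Bilipschitz Model Theorem \cite{BCM}. Geometric inflexibility \cite{BB} is then applied twice: to keep peripheral curves from getting short, and to control a smooth convex surface that stands in for the skinning surface.

We show that thin parts need not be excluded. It is enough to leave them out when measuring distance. Apart from textbook material, we quote three things: the contraction of Poincar\'e series, which also underlies \cite{BKM}; the Lipschitz bound for the nearest point retraction; and the existence theory of harmonic maps. The inflexibility estimate we need is proved here.

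\subsubsection*{Sketch of the proof}

Let $W_t$ be the distance across the convex core of the quasifuchsian cover at time $t$, where travel in the thin part is free.

In Section \ref{wide.section} we show that $W_t$ grows linearly. A short curve on $\calG(t)$ is balanced along the ray no earlier than about time $t$. By contraction, a short curve on the skinning surface is balanced no later than about time $ct$, with $c<1$. A sweepout links these two curves by a chain of short loops, all based on any given path across the core. Balance times move by bounded steps along the chain, so there are linearly many different loops, and the path is long.

In Section \ref{inflex.section} we extend a Beltrami differential to a $1$--form $\omega$ on $\HH$. By Stokes' theorem, the integral of $|\omega|^2$ beyond depth $R$ in the core is $O(e^{-2R})$. This rate exactly offsets the volume growth of $\HH$, so we obtain a pointwise bound that holds in the thin part as well. In Section \ref{skin.section} we pull $\omega$ back by the nearest point retraction and read off the velocity of the skinning surface.

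\subsubsection*{Earlier work}

The plan of passing from contraction to depth to inflexibility is that of \cite{BKM}. Counting short loops along a sweepout is how Brock and Bromberg \cite{BB} bound the width of a core from below by curve complex distance. The electric version goes back to Bowditch; see \cite{BS,APT}. Sweepouts by harmonic maps appear in \cite{HTT}, and their curvature bound is Sampson's \cite{Sampson}. Balance times come from \cite{MM}, and Lemma \ref{balance} is a soft form of an estimate of Minsky \cite{Minsky}. The form $\omega$ is a version of the visual extension of Ahlfors, Thurston, and Reimann; see \cite[Appendix B]{McMbook}. Lemmas \ref{divergence} and \ref{L2} are versions of the Hodgson--Kerckhoff boundary formula \cite{HK} and of \cite[Theorem 3.6]{BB}. The simplification comes from combining these ideas with Theorem \ref{inflex} and Proposition \ref{speed}, neither of which asks the $3$--manifold or the skinning surface to be thick.

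\section{Constants, domes, and electric distance}

As in \cite{BKM}, a constant is \emph{nice} if it depends only on $S$ and $\epsilon$. The letter $C$ stands for a positive nice constant that may change from line to line.

Write $\chi=\chi(S)$. Fix $E\ge1$, depending only on $S$, so that every Riemann surface homeomorphic to $S$ has an essential simple closed curve of extremal length at most $E$ (the systole will do \cite{Maskit}). Put $L=10\sqrt{E|\chi|}$. In negative curvature an embedded disk of radius $r$ has area at least $\pi r^2$, and the shortest essential loop at a point is simple. Hence:
\begin{equation}\label{loops}
\parbox{0.82\textwidth}{In a negatively curved metric on $S$ of area at most $3\pi|\chi|$, every point lies on an essential simple loop of length less than $L/2$.}
\end{equation}

\subsubsection*{Groups}

Fix $t\ge0$, and let $\Gamma$ be the Kleinian group uniformizing the interior of $M$ with conformal boundary $X=X_t=\calG(t)$. It permutes the components of its domain of discontinuity $\Omega$ transitively. Let $\Omega_+$ be one of them, with stabilizer $H\cong\pi_1(S)$. The limit set of $H$ is a Jordan curve with sides $\Omega_+$ and $\Omega_-$. We have $X=\Omega_+/H$, and $Y=Y_t=\Omega_-/H$ is $\sigma_M(X)$. Put $N=\HH/H$.

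When $t=0$ the components of $\Omega$ are round disks with disjoint closures, so no loxodromic preserves two of them. By quasiconformal conjugacy, for every $t$:
\begin{equation}\label{acyl}
\text{No nontrivial element of $\Gamma$ preserves two components of $\Omega$.}
\end{equation}

\subsubsection*{Domes}

For a Jordan domain $U$, let $\widehat U\subset\HH$ be the union of the closed half-spaces lying over open round disks contained in $U$. The frontier of $\widehat U$ is the \emph{dome} of $U$. The nearest point retraction $r_U$ maps $U$ onto the dome and is natural under M\"obius transformations. Each $z\in U$ lies in a round disk $D\subset U$ such that $r_U(z)$ is the foot of the perpendicular from $z$ to the plane over $\partial D$. Epstein, Marden, and Markovic \cite{EMM} showed that $r_U$ is $2$--Lipschitz for the hyperbolic metric on $U$. We abbreviate $r_\pm=r_{\Omega_\pm}$.

\subsubsection*{Electric distance}

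Two nontrivial elements of $\Gamma$ commute exactly when they share an axis. We use the Margulis lemma in a familiar form.

\begin{lemma}\label{margulis}
There is a nice $\kappa\in(0,1)$ such that nontrivial $g,h\in\Gamma$ share an axis whenever some point $x$ has $d(x,gx)\le\kappa$ and $d(x,hx)\le 2L$.
\end{lemma}

\begin{proof}
Let $\kappa_0<1$ be a Margulis constant. Choose $n$ so that among any $n+1$ points in a ball of radius $2L+1$, two are less than $\kappa_0$ apart, and let $\kappa=\kappa_0/(n+1)$. The points $g^jhx$ with $0\le j\le n$ lie within $2L+1$ of $x$. So some $g^j$ with $1\le j\le n$ moves both $hx$ and $x$ less than $\kappa_0$. Then $g^j$ and $h^{-1}g^jh$ share an axis, which $h$ must preserve.
\end{proof}

Call a point of $\HH$ \emph{thick} if every nontrivial element of $\Gamma$ moves it at least $\kappa$, and \emph{thin} otherwise. The \emph{electric length} of a rectifiable path is the length of its thick portion. The infimum of electric lengths defines a $\Gamma$--invariant pseudometric $\dhat\le d$. The \emph{width} is
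\[
W=W_t=\dhat(\widehat\Omega_+,\widehat\Omega_-).
\]

\section{Wide core}\label{wide.section}

This section proves that the width grows linearly.

\begin{theorem}[Linear width]\label{width}
There is a nice $\delta>0$ such that $W_t\ge\delta t-C$ for all $t\ge 0$.
\end{theorem}

\subsubsection*{Uniform contraction}

\begin{theorem}[McMullen \cite{McM89}; Barrett--Diller {\cite[Theorem 1.1]{BD}}]\label{theta}
There is a nice $c<1$ with the following property. If $X$ is $\epsilon$--thick and $U\to X$ is its universal cover, then the pushforward $\Theta$ of integrable holomorphic quadratic differentials from $U$ to $X$ satisfies $\|\Theta\phi\|_1\le c\|\phi\|_1$.
\end{theorem}

We recall from \cite{McM90} how this bears on $\sigma_M$. A unit tangent vector at $X$ is represented by a $\Gamma$--invariant Beltrami differential $\mu$ with $\|\mu\|_\infty\le1$ that vanishes off $\Omega$. Its image under $d\sigma_M$ is represented by the restriction of $\mu$ to $\Omega_-$, so
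\begin{equation}\label{norm}
\|d\sigma_M(\mu)\|=\sup_\phi\Big|\int_Y\mu\phi\Big|,
\end{equation}
where $\phi$ ranges over holomorphic quadratic differentials on $Y$ with $\|\phi\|_1=1$.

By \eqref{acyl}, $H$ acts freely on the set of components of $\Omega$ lying in $\Omega_-$. Representatives $U_j$ of the orbits therefore embed disjointly in $Y$, and
\[
\Big|\int_Y\mu\phi\Big|=\Big|\sum_j\int_X\mu\,\Theta(\phi|_{U_j})\Big|\le c\sum_j\int_{U_j}|\phi|\le c.
\]
Thus $d(Y_0,Y_t)\le ct$. Since $Y_0$ is the mirror image of $X_0$, every simple closed curve $\gamma$ satisfies
\begin{equation}\label{lag}
\Ext_{X_0}(\gamma)\le e^{2ct}\Ext_{Y_t}(\gamma).
\end{equation}

\subsubsection*{Balance times}

The ray gives $X_s$ a unit area quadratic differential with measured foliations $e^{s}F^+$ and $e^{-s}F^-$. For an essential simple closed curve $\gamma$, put $I^\pm_s(\gamma)=e^{\pm s}\,i(\gamma,F^\pm)$. The flat length of $\gamma$ at time $s$ is at least $\max I_s^\pm(\gamma)$. It is at most $I_s^+(\gamma)+I_s^-(\gamma)$, and also at most $\sqrt{\Ext_{X_s}(\gamma)}$.

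Unit area differentials on $\epsilon$--thick surfaces form a compact set modulo the mapping class group. So there is a nice $\eta>0$ with
\begin{equation}\label{systole}
I_s^+(\gamma)+I_s^-(\gamma)\ge2\eta\qquad\text{for all $\gamma$ and all $s\ge0$.}
\end{equation}
Letting $s\to\infty$ shows that $i(\gamma,F^+)>0$. We may therefore define the \emph{balance time} $b(\gamma)$ as the least $s\ge0$ with $I^+_s(\gamma)\ge I^-_s(\gamma)$. At that time $I^+\ge\eta$, and also $I^-\ge\eta$ if $b(\gamma)>0$. Hence
\begin{equation}\label{times}
t-\log\frac{I^+_t(\gamma)}{\eta}\ \le\ b(\gamma)\ \le\ \log\max\Big\{1,\frac{I_0^-(\gamma)}{\eta}\Big\}.
\end{equation}

\begin{lemma}[Bounded steps]\label{balance}
If $i(\alpha,\beta)\le k$, then $|b(\alpha)-b(\beta)|$ is bounded in terms of $S$, $\epsilon$, and $k$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of $\epsilon$--thick rays and curves with $i(\alpha_n,\beta_n)\le k$ and $b(\beta_n)-b(\alpha_n)\to\infty$. Discarding initial segments of the rays, assume $b(\alpha_n)=0$. After changing markings and passing to a subsequence, the initial differentials converge to one with foliations $F^\pm$.

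Divide $\alpha_n$ and $\beta_n$ by their values of $I_0^++I_0^-$. Since $F^+$ and $F^-$ jointly fill, the rescaled curves subconverge to nonzero measured laminations $\alpha$ and $\beta$, with
\[
i(\alpha,F^+)\ge\tfrac12\qquad\text{and}\qquad i(\beta,F^+)=0.
\]
We divided $\alpha_n$ by at least $2\eta$ and $\beta_n$ by at least $\eta e^{b(\beta_n)}$, so $i(\alpha,\beta)=0$.

Inequality \eqref{systole} persists in the limit, so $F^+$ crosses every simple closed curve. Its geodesic lamination is therefore minimal, with ideal polygons as complementary regions, and $i(\beta,F^+)=0$ forces $\beta$ to have the same support. But then $i(\alpha,\beta)=0$ gives $i(\alpha,F^+)=0$, a contradiction.
\end{proof}

\subsubsection*{Sweepouts}

We use the following classical facts \cite{ES,Hartman,Donaldson,EL}. For each hyperbolic metric $\rho$ on $S$, the homotopy class of the marking $S\to N$ contains a unique harmonic map. This map minimizes energy, has image in the convex core of $N$, and varies smoothly with $\rho$.

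\begin{lemma}[Sweepout]\label{sweepout}
There is a continuous family $m_u$, $u\in[0,1]$, of smooth negatively curved metrics on $S$, of area at most $3\pi|\chi|$, such that:
\begin{enumerate}
\item the marking is homotopic to a $1$--Lipschitz map $f_u\colon(S,m_u)\to N$ with image in the convex core;
\item a curve of extremal length at most $E$ on $X$ has $m_0$--length less than $L$, and likewise for $Y$ and $m_1$;
\item simple closed curves of $m_u$--length at most $2L$ have intersection number at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth path of hyperbolic metrics $\rho_u$ from that of $X$ to that of $Y$, and let $f_u$ be the harmonic maps. For a small $\lambda\in(0,1]$, set $m_u=f_u^*g_N+\lambda\rho_u$, where $g_N$ is the metric of $N$. Then (1) holds.

The metric $m_u$ is induced by the harmonic immersion $(f_u,\mathrm{id})$ of $(S,\rho_u)$ into $N\times(S,\lambda\rho_u)$. Harmonicity gives $\mathrm{II}(e_1,e_1)=-\mathrm{II}(e_2,e_2)$ in a $\rho_u$--orthonormal frame. So by the Gauss equation the curvature of $m_u$ is at most the ambient sectional curvature. That curvature is $-(J^2+\lambda)/J_\lambda^2<0$, where $J$ and $J_\lambda$ are the area densities of $f_u^*g_N$ and $m_u$ relative to $\rho_u$. By Gauss--Bonnet, $\int J^2/J_\lambda\le2\pi|\chi|$. Moreover $J_\lambda-J^2/J_\lambda\le2(J_\lambda-J)$, which tends to $0$ uniformly on $S\times[0,1]$ as $\lambda\to0$. This gives the area bound for small $\lambda$.

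For (2), compare $f_0$ with the $2$--Lipschitz map $X\to N$ induced by $r_+$ to get $\int|df_0|^2\le16\pi|\chi|$. The conformal metric $(|df_0|^2+\lambda)\rho_0$ dominates $m_0$ and has area at most $18\pi|\chi|$. By the definition of extremal length, the curve has $m_0$--length at most $\sqrt{18\pi E|\chi|}<L$. For $Y$, use $r_-$.

For (3), take two distinct simple closed geodesics of length at most $2L$, and cut each into $n=\lceil4L/\kappa\rceil$ arcs of length at most $\kappa/2$. If there are more than $n^2$ crossings, then two of the arcs cross twice and form a loop of length at most $\kappa$ based at a crossing. This loop is essential, since there are no geodesic bigons in negative curvature. Apply $f_u$ and Lemma \ref{margulis}: the loop shares an axis with both geodesics, viewed as based elements of $H$. Those two elements then commute, which is impossible for distinct simple closed curves.
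\end{proof}

\subsubsection*{Counting loops}

\begin{lemma}\label{count}
Let $a$ be a path in $\HH$ of electric length $\ell$. The nontrivial elements of $\Gamma$ that move some point of $a$ less than $L$ have at most $C(\ell+1)$ different axes.
\end{lemma}

\begin{proof}
By subdividing, we may assume $\ell\le1$. If every point of $a$ is thick, these elements all move its initial point $q$ less than $L+2$. Their number is bounded, because the balls of radius $\kappa/2$ about the orbit of $q$ are disjoint.

Otherwise each $x\in a$ is within distance $1$ of a point $y$ that some $g\ne1$ moves at most $\kappa$. Every element moving $x$ less than $L$ moves $y$ less than $2L$, so shares the axis of $g$ by Lemma \ref{margulis}. The element $g$ itself moves $x$ less than $3<L$. Thus exactly one axis is associated to each $x\in a$. Moving a point less than $L$ is an open condition, so this axis is locally constant along $a$, and hence constant.
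\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Let $a$ be a path from $\widehat\Omega_+$ to $\widehat\Omega_-$ of electric length $\ell$. Prolong it to $\Omega_+$ and $\Omega_-$ by rays running in open half-spaces over round disks in these domains. The rays miss the convex hull of the limit set of $H$. The prolonged path projects to one joining the two ends of $N\cong S\times\mathbb R$, so it meets $f_u(S)$ for homological reasons. As $f_u(S)$ lies in the convex core, it meets the projection of $a$ itself.

By \eqref{loops}, there is then a simple closed curve $\gamma_u$ of $m_u$--length less than $L$, represented by an element of $H$ that moves a point of $a$ less than $L$. Elements of $H$ with a common axis cannot represent different simple closed curves. So by Lemma \ref{count} there are at most $C(\ell+1)$ distinct curves among the $\gamma_u$.

Choose simple closed curves $\alpha$ and $\beta$ with $\Ext_X(\alpha)\le E$ and $\Ext_Y(\beta)\le E$. Then $I_t^+(\alpha)\le\sqrt E$, and $I_0^-(\beta)\le e^{ct}\sqrt E$ by \eqref{lag}. Now \eqref{times} gives
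\[
b(\alpha)\ge t-C\qquad\text{and}\qquad b(\beta)\le ct+C.
\]
Choose $0=u_0<\dots<u_n=1$ so that consecutive metrics $m_{u_j}$ are $2$--bilipschitz. By Lemma \ref{sweepout}, consecutive curves in the list $\alpha,\gamma_{u_0},\dots,\gamma_{u_n},\beta$ have bounded intersection number. By Lemma \ref{balance}, their balance times differ by at most $C$. The list contains at most $C(\ell+1)$ distinct curves, so
\[
(1-c)t-C\le b(\alpha)-b(\beta)\le C(\ell+1).\qedhere
\]
\end{proof}

\section{Geometric inflexibility}\label{inflex.section}

Let $\mu$ be as in \eqref{norm}. In this section we extend $\mu$ to a $1$--form on $\HH$ and show that the form decays with electric depth in the convex core.

Let $\fg\cong\mathfrak{sl}_2\CC$ be the space of holomorphic vector fields on $\widehat\CC$. There is a continuous vector field $v$ with $\bar\partial v=\mu$ as distributions, unique up to adding an element of $\fg$. The solution vanishing at $0,1,\infty$ has universally bounded spherical norm \cite[Appendix A]{McMbook}.

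Each $x\in\HH$ determines a round metric on $\widehat\CC$, and so a Hermitian $L^2$ product $\langle\ ,\ \rangle_x$ on vector fields. Let $P(x)\in\fg$ be the orthogonal projection of $v$ to $\fg$ for this product, and set
\[
\omega=dP.
\]
This is a smooth closed $\fg$--valued $1$--form, and we measure $\omega(x)$ using $\langle\ ,\ \rangle_x$. The construction is natural under M\"obius transformations, and adding an element of $\fg$ to $v$ adds the same constant to $P$. For $g\in\Gamma$ we have $g_*v-v\in\fg$, and therefore
\begin{equation}\label{equivariance}
g_*(v-P(x))=v-P(gx).
\end{equation}
In particular $\omega$ is $\Gamma$--equivariant.

Let $\calO$ be the union of the sets $\widehat U$ over all components $U$ of $\Omega$. It is the complement of the interior of the convex hull of the limit set of $\Gamma$.

\begin{theorem}[Electric inflexibility]\label{inflex}
For every $p\in\HH$ we have $|\omega(p)|\le Ce^{-\dhat(p,\calO)/4}$.
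\end{theorem}

\subsubsection*{A divergence identity}

\begin{lemma}\label{divergence}
The function $|\omega|^2$ and its gradient are universally bounded. The $\Gamma$--invariant $2$--form $\theta(e,e')=\operatorname{Im}\langle\omega(e),\omega(e')\rangle$ satisfies
\[
|\theta|\le\tfrac12|\omega|^2\qquad\text{and}\qquad d\theta=|\omega|^2\,d\mathrm{vol}.
\]
\end{lemma}

\begin{proof}
By naturality it suffices to work at the point $o$ fixed by $SU(2)$. We may take $v$ universally bounded, and $P$ is the integral of $v$ against a smooth kernel. This gives the first claim. The bound on $\theta$ is Cauchy--Schwarz.

Scale the products by a universal constant so that $\langle\xi,\xi'\rangle_o=2\tr(\xi^{\phantom{*}}\!\xi'^*)$ on $\mathfrak{sl}_2\CC$. Identify $T_o\HH$ with the traceless Hermitian matrices, and let $e_1,e_2,e_3$ be half the Pauli matrices. They are orthonormal in both $T_o\HH$ and $\fg$, and $[e_1,e_2]=ie_3$, cyclically. Orient $\HH$ by this basis, and write $\omega(e_j)=\sum_l\omega_{jl}e_l$.

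The matrix $(\omega_{jl})$ is symmetric and traceless. Indeed, it is a continuous, complex linear, $SU(2)$--equivariant function of the vector field $v$, and it vanishes for $v\in\fg$. Vector fields on the sphere decompose into irreducible representations of dimensions $3,5,7,\dots$, each occurring once, and the first is $\fg$. The trace and the antisymmetric part of the matrix lie in representations of dimensions $1$ and $3$, so both vanish by Schur's lemma.

The product at $g\cdot o$ is $\langle g^{-1}\xi g,g^{-1}\xi'g\rangle_o$. Its derivative at $o$ in the direction $e_j$ is therefore $-2\langle[e_j,\xi],\xi'\rangle_o$. Since $\omega$ is closed, only this derivative contributes to $d\theta$. Summing over cyclic permutations of the indices,
\begin{align*}
d\theta(e_1,e_2,e_3)&=-2\sum_{\mathrm{cyc}}\operatorname{Im}\langle[e_1,\omega(e_2)],\omega(e_3)\rangle_o
=2\sum_{\mathrm{cyc}}\operatorname{Re}(\omega_{23}\overline{\omega_{32}}-\omega_{22}\overline{\omega_{33}})\\
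&=\sum_{j,l}\omega_{jl}\overline{\omega_{lj}}-\Big|\sum_j\omega_{jj}\Big|^2=|\omega|^2.\qedhere
\end{align*}
\end{proof}

\subsubsection*{Decay}

Let $\Delta(x)=d(x,\calO)$ be the ordinary depth. It descends to a $1$--Lipschitz function on $\HH/\Gamma$ supported in the compact convex core.

\begin{lemma}\label{L2}
For $R\ge1$, the integral of $|\omega|^2$ over $\{\Delta\ge R\}\subset\HH/\Gamma$ is at most $Ce^{-2R}$.
\end{lemma}

\begin{proof}
Define $\psi$ to be $e^2\Delta$ where $\Delta\le1$, to be $e^{2\Delta}$ where $1\le\Delta\le R$, and to be $e^{2R}$ where $\Delta\ge R$. This function is Lipschitz with compact support, so $\int d(\psi\theta)=0$. By Lemma \ref{divergence},
\[
\int_{\HH/\Gamma}\big(\psi-\tfrac12|d\psi|\big)|\omega|^2\le0.
\]
The integrand is nonnegative almost everywhere outside $\{0<\Delta<1\}$, and it equals $e^{2R}|\omega|^2$ almost everywhere on $\{\Delta\ge R\}$. On $\{0<\Delta<1\}$ it is bounded below by $-C$. This last set lies within distance $1$ of the boundary of the core, which is a $2$--Lipschitz image of the $\epsilon$--thick surface $X$. So it has diameter, and hence volume, at most $C$.
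\end{proof}

\begin{proof}[Proof of Theorem \ref{inflex}]
Take a shortest geodesic segment from $p$ to $\calO$. Since $\omega$ is bounded, we may assume that $\Delta(p)\ge2$ and that the segment contains a thick point. Let $q$ be its thick point nearest to $p$, and let $s=d(p,q)$. Then
\[
\Delta(p)=\Delta(q)+s\qquad\text{and}\qquad\dhat(p,\calO)\le\Delta(q).
\]
Let $\mathcal B$ be the unit ball about $p$. If $g\in\Gamma$ and $g\mathcal B$ meets $\mathcal B$, then $d(gq,p)\le s+2$. The balls of radius $\kappa/2$ about these points $gq$ are disjoint, and they lie in a ball of radius $s+3$, whose volume is at most $Ce^{2s}$. So the projection $\mathcal B\to\HH/\Gamma$ is at most $Ce^{2s}$--to--one. By Lemma \ref{L2},
\[
\int_{\mathcal B}|\omega|^2\le Ce^{2s}e^{-2(\Delta(p)-1)}\le Ce^{-2\dhat(p,\calO)}.
\]
By the first claim of Lemma \ref{divergence}, we have $|\omega|^2\ge\frac12|\omega(p)|^2$ on a ball in $\mathcal B$ of radius $|\omega(p)|^2/C$. Hence $|\omega(p)|^8\le C\int_{\mathcal B}|\omega|^2$, and the theorem follows.
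\end{proof}

\section{The skinning surface}\label{skin.section}

We now show that the values of $\omega$ on the dome of $\Omega_-$ control the speed of $Y$, and that this dome is electrically deep.

\begin{proposition}\label{speed}
We have $\|d\sigma_M(\mu)\|\le C\sup_{z\in\Omega_-}|\omega(r_-(z))|$.
\end{proposition}

\begin{proof}
Let $w(z)$ be the value at $z$ of the holomorphic vector field $P(r_-(z))$. Then $w$ is a locally Lipschitz vector field on $\Omega_-$, and $v-w$ is $H$--invariant by \eqref{equivariance}. It descends to the closed surface $Y$, so $\int_Y(\mu-\bar\partial w)\phi=0$ for every holomorphic quadratic differential $\phi$. By \eqref{norm}, $\|d\sigma_M(\mu)\|\le\|\bar\partial w\|_\infty$.

Consider a point at which $r_-$ is differentiable. By a M\"obius change of coordinates, make this point $0$ and make its disk $D\subset\Omega_-$ the unit disk, so that $r_-(0)=o$. By the Schwarz lemma the hyperbolic metric of $\Omega_-$ at $0$ is at most $2|dz|$. So the derivative of $r_-$ at $0$ has norm at most $4$ with respect to $|dz|$. Write
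\[
P(r_-(z))=\big(a_0(z)+a_1(z)\zeta+a_2(z)\zeta^2\big)\,\partial_\zeta .
\]
Then $w=a_0+a_1z+a_2z^2$, and so $\bar\partial w(0)=\bar\partial a_0(0)$. This is at most a universal multiple of $|d(P\circ r_-)(0)|\le4|\omega(o)|$.
\end{proof}

\begin{lemma}\label{deep}
Every point $p=r_-(z)$ satisfies $\dhat(p,\calO)\ge(W-L)/2$.
\end{lemma}

\begin{proof}
Since $p\in\widehat\Omega_-$, we have $\dhat(p,\widehat\Omega_+)\ge W$. Let $U$ be any other component of $\Omega$. By \eqref{loops} applied to $Y$, and the Lipschitz bound for $r_-$, some nontrivial $h\in H$ moves $p$ less than $L$. By \eqref{acyl}, $hU\ne U$. An element of $\Gamma$ carrying $U$ to $\Omega_+$ therefore carries $hU$ into $\Omega_-$. It follows that
\[
W\le\dhat(\widehat U,h\widehat U)\le2\,\dhat(p,\widehat U)+L.\qedhere
\]
\end{proof}

\section{Finishing the proof}

Proposition \ref{speed}, Theorem \ref{inflex}, and Lemma \ref{deep} show that $d\sigma_M$ has norm at most $Ce^{-W_t/8}$ at $\calG(t)$. By Theorem \ref{width},
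\[
\|d\sigma_M\|_{\calG(t)}\le Ce^{-\delta t/8}\qquad\text{for all }t\ge0.
\]
So the path $\sigma_M(\calG([T,\infty)))$ has length at most $(8C/\delta)e^{-\delta T/8}$. Theorem \ref{main} follows with the nice constants $A=9C/\delta$ and $B=\delta/8$. \qed

\end{document}
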